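\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm, bottom=3cm, top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]
  {\renewcommand{\restatedname}{#1~\ref{#2}}\begin{restatedinner}}
  {\end{restatedinner}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
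\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\td}{\operatorname{td}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title{Kodaira vanishing and the Chern numbers of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the first Chern class of a Fano manifold $X$ is divisible by $N$, then $\chi(X,K^{k/N})=0$ for $0<k<N$.
In 1991, G.~H\"ohn asked whether there are further rational bordism obstructions for such manifolds.
We answer this question for all $N$.
For $N=2$ there are none.
For each $N\geq 3$ there are some, but they form a finite dimensional space:
in all sufficiently large dimensions, Kodaira vanishing accounts for every linear relation among the Chern numbers of these manifolds.
We also show that a genus which vanishes on them and takes values in an integral domain factors through one of the genera $\chi(K^{k/N})$.
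The proofs combine Thom-Milnor numbers with a study of the poles of the function which computes a genus on projective bundles.
\end{abstract}

\maketitle

\section{Introduction}

Whenever a geometric hypothesis forces some characteristic numbers to vanish, one may ask whether it forces the vanishing of any others.
This amounts to computing the subspace of a rational bordism ring which is spanned by the manifolds satisfying the hypothesis.

For example, M.~F.~Atiyah and F.~Hirzebruch \cite{AH} showed that connected spin manifolds with a nontrivial circle action span the kernel of the $\hat A$-genus.
S.~Ochanine \cite{Oc} showed that projectivizations of complex vector bundles of even rank span the kernel of his elliptic genus.
In the complex bordism ring $\Omega^U_\ast$, S.~Schreieder \cite{Sch} identified the span of the differences $\PP(E)-\PP(E^\ast)$ with the kernel of another elliptic genus.
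In each of these cases the span is visibly an ideal, because the hypothesis survives multiplication by an arbitrary manifold.

This paper deals with a hypothesis which does not survive it.
Fix an integer $N\geq 2$.
By a \emph{Fano $N$-manifold} we mean a Fano manifold of positive dimension whose first Chern class is divisible by $N$.
By S.-T.~Yau's theorem \cite{Yau}, the Fano condition is equivalent to the existence of a K\"ahler metric of positive Ricci curvature.
Kodaira vanishing shows that the characteristic numbers
\begin{equation}\label{eq:kodaira}
\chi(X,K^{k/N})=\int_X\td(X)\,e^{-kc_1(X)/N}\ ,\qquad k=1,\ldots,N-1\ ,
\end{equation}
are zero on every Fano $N$-manifold.
These genera appear at the cusps in the theory of elliptic genera of level $N$, see \cite{HBJ}.
In his thesis of 1991, G.~H\"ohn asked whether there are further rational bordism obstructions \cite[p.~57, footnote~4]{Ho}.

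The best result so far concerns $N=2$ and Pontryagin numbers.
It is due to G.~H\"ohn and P.~H\"ohn \cite{HH}, who also reproduce the question in English.
They prove that products of Fano complete intersections of quadrics span the kernel of the $\hat A$-genus in the rational spin bordism ring.
Our main result treats every $N$ and all Chern numbers.

\begin{restated}{Theorem}{thm:main}
For every $N\geq2$ there is an integer $n_0(N)$ such that for all $n\geq n_0(N)$, the Fano $N$-manifolds of complex dimension $n$ span the common kernel of the numbers \eqref{eq:kodaira} in $\Omega^U_{2n}\otimes\Q$.
\end{restated}

Equivalently, in these dimensions a linear combination of Chern numbers vanishes on all Fano $N$-manifolds if and only if it is a linear combination of the numbers \eqref{eq:kodaira}.
The restriction on the dimension can be dropped precisely when $N=2$:

\begin{restated}{Theorem}{thm:small}
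For $N=2$, the conclusion of Theorem \ref{thm:main} holds in every dimension.
For $N\geq3$ it fails in each of the dimensions $3,\ldots,N$.
\end{restated}

The failure is elementary.
For instance, the quadric is the only Fano $3$-manifold of dimension three, and so $c_1c_2-6c_3$ is a further obstruction for $N=3$.
The answer to H\"ohn's question for $N\geq3$ is therefore that further obstructions exist, but that only finitely many of them are linearly independent modulo \eqref{eq:kodaira}.
Our proof gives no explicit value for $n_0(N)$.

On the way we show that none of the further obstructions gives rise to a new genus with values in an integral domain.
Here no restriction on the dimension is involved.

\begin{restated}{Theorem}{thm:genera}
Let $\varphi$ be a genus on $\Omega^U_\ast\otimes\Q$ with values in an integral domain.
If $\varphi$ vanishes on all Fano $N$-manifolds, then it factors through the graded genus $X\mapsto\chi(X,K^{k/N})\,u^{\dim X}$ for some $0<k<N$.
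\end{restated}

Our method starts from that of \cite{Sch}.
There, Thom-Milnor numbers are used to find polynomial generators of all large degrees inside the subspace under consideration.
Only finitely many parameters remain, and they are controlled through the meromorphic function which, following \cite{Oc}, gives the value of a genus on projective bundles.
We take the same two steps, but we use the poles of this function in the opposite direction, namely to recover the characteristic power series of the genus.
Related arguments with periods occur in the study of Hirzebruch's functional equation \cite{Bu,Ne}.

This determines the ideal generated by Fano $N$-manifolds up to nilpotents, and the main difficulty is to pass from that ideal to their span $\cF$.
Let $\cJ$ be the common kernel of \eqref{eq:kodaira}.
The idea of first comparing $\cF$ with $\cJ$ modulo $\cJ^2$ is taken from \cite{HH}, where an induction on the degree then finishes the proof.
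By Theorem \ref{thm:small}, such an induction cannot start if $N\geq3$.
Instead, we prove that $\cJ/\cF$ is a finitely generated module over a ring generated by finitely many elements of $\cF$, and that this module is supported at the origin.

\medskip
\paragraph{\textbf{Outline}}
Section \ref{sec:constructions} contains the constructions of Fano manifolds which we need.
In section \ref{sec:hilbert} we study the genus which records the Hilbert polynomial.
Theorem \ref{thm:genera} is proved in section \ref{sec:genera}, Theorem \ref{thm:main} in section \ref{sec:main}, and Theorem \ref{thm:small} in section \ref{sec:small}.

\medskip
\paragraph{\textbf{Conventions}}
Dimensions and degrees are complex dimensions.
Line bundles are written additively and identified with their first Chern classes, and $\PP(E)$ is the bundle of lines in $E$.
Our theorems can be checked after extending scalars, and so we work with $R:=\Omega^U_\ast\otimes\C$.
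For a graded vector space $V$, we write $V_n$ for its part of degree $n$ and $V_{>l}$ for the sum of its parts of degree $>l$.
The product of two subspaces of a ring is the span of the products of their elements.

\section{Fano manifolds in the complex bordism ring}\label{sec:constructions}

\subsection{The bordism ring and its genera}
Let $b_1,b_2,\ldots$ be variables with $\deg b_i=i$, and put
\[
Q(x)=\exp\Big(\sum_{i\geq1}b_ix^i\Big)\ ,\qquad
f(x)=\frac{x}{Q(x)}=\sum_{m\geq0}f_mx^{m+1}\ ,\qquad
h(x)=\frac1{f(x)}\ .
\]
If $X$ has Chern roots $w_i$, we write $Q(X)=\prod_iQ(w_i)$.
By the theorem of Milnor and Novikov, see \cite{St}, the map $[X]\mapsto\int_XQ(X)$ identifies $R$ with $\C[b_1,b_2,\ldots]$.
The coefficient of $b_m$ in an element of $R_m$ is its Thom-Milnor number.
If this number is nonzero, then the element may replace $b_m$ as a polynomial generator.
For example, $f_m$ has Thom-Milnor number $-1$ for $m\geq1$.

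Unless stated otherwise, a \emph{genus} is a $\C$-algebra homomorphism $\varphi:R\to\C$.
A \emph{derivation at $\varphi$} is a linear map $\delta:R\to\C$ with $\delta(ab)=\delta(a)\varphi(b)+\varphi(a)\delta(b)$.
We apply such maps to polynomials and power series coefficient by coefficient.
Since the $f_m$ generate $R$, they are determined by $\varphi(f)$ and $\delta(f)$ respectively.

\begin{definition}
Let $\cF\subseteq R$ be the span of the Fano $N$-manifolds, and let $\cI=\cF R$ be the ideal which they generate.
For $0<k<N$ let $\varphi_k$ be the genus \eqref{eq:kodaira}.
Let $\cJ$ be the ideal spanned by the homogeneous elements on which all $\varphi_k$ vanish.
\end{definition}

The graded subspace $\cF$ is closed under products, and $\cF\subseteq\cI\subseteq\cJ\subseteq R_{>0}$.

\subsection{Hypersurfaces and projectivizations}

\begin{definition}
An \emph{admissible pair} $(Y,L)$ consists of a connected projective manifold $Y$ of positive dimension and a globally generated line bundle $L$, such that $-K_Y=L+NH$ for some ample line bundle $H$.
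Its class is
\[
[Y,L]=\int_YQ(Y)\,e^{\rho L}\ \in R[\rho]\ ,
\]
where $\rho$ is a variable of degree one.
We denote the span of these classes by $\cP$.
\end{definition}

The class $[Y,L]$ is homogeneous of degree $\dim Y$.
The product $(Y\times Y',L+L')$ of two admissible pairs is admissible and has class $[Y,L]\cdot[Y',L']$.
Hence $\cP$ is closed under products.
The simplest elements of $\cP$ are
\[
P_d:=[\PP^{d+N-1},\cO(d)]\ ,\qquad d\geq0\ .
\]

Define an $R$-bilinear pairing $R[[x]]\times R[\rho]\to R$ by $\langle x^i,\rho^i\rangle=i!$ and $\langle x^i,\rho^j\rangle=0$ for $i\neq j$.
For $G\in R[[x]]$ and $\pi,P\in R[\rho]$ we then have
\begin{equation}\label{eq:pairing}
\langle G,[Y,L]\rangle=\int_YQ(Y)\,G(L)\qquad\text{and}\qquad
\langle G,\pi P\rangle=\langle\pi(\partial_x)G,P\rangle\ .
\end{equation}

Let $E\to Y$ be a vector bundle with Chern roots $x_1,\ldots,x_r$.
By \cite[Lemma~4.1]{Sch}, which goes back to \cite{Oc}, the expression $\Phi=\sum_i\prod_{j\neq i}h(x_j-x_i)$ is a power series, and
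\begin{equation}\label{eq:PE}
[\PP(E)]=\int_YQ(Y)\,\Phi(x_1,\ldots,x_r)\ .
\end{equation}
We only need the series $G_r(x):=\Phi(-x,0,\ldots,0)$ for $r\geq2$.
Note that $\Phi$ is the sum of the residues of $\prod_ih(z+x_i)$ at the points $z=-x_i$.
Therefore
\begin{equation}\label{eq:Gr}
G_r(x)=h(x)^{r-1}+\res_{z=0}\,h(z-x)h(z)^{r-1}\ ,
\end{equation}
where $h(z-x)$ is expanded in powers of $z$.
Indeed, it suffices to check this when $Q$ is a complex polynomial, and then both sides are the same contour integral.

\begin{lemma}\label{lem:constructions}
We have $\langle f,\cP\rangle\subseteq\cF$, and $\langle G_r,\cP\rangle\subseteq\cF$ for every positive multiple $r$ of $N$.
\end{lemma}

\begin{proof}
Let $(Y,L)$ be admissible.
A general member $X$ of $|L|$ is smooth, possibly empty, and has class $\int_YQ(Y)f(L)$.
By adjunction, $-K_X=NH|_X$.
If $Y$ is a curve, then $Y=\PP^1$, $N=2$ and $L=0$, so that $X$ is empty.
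Hence every component of $X$ is a Fano $N$-manifold.

Now let $X=\PP(E)$, where $E$ is the sum of $-L$ and a trivial bundle of rank $r-1$.
Its class is $\langle G_r,[Y,L]\rangle$ by \eqref{eq:pairing} and \eqref{eq:PE}.
The dual $\xi$ of the tautological line bundle is globally generated and relatively ample.
It follows that $H+\frac rN\xi$ is ample on $X$.
Since
\[
c_1(X)=c_1(Y)-L+r\xi=NH+r\xi\ ,
\]
$X$ is a Fano $N$-manifold.
\end{proof}

\subsection{Polynomial generators and complete intersections}
The next lemma is a variant of Milnor's construction of generators as hypersurfaces in products.

\begin{lemma}\label{lem:generators}
Let $Z$ be a monomial in $P_1$ and $P_2$.
For every sufficiently large $m$ there is an element $\Psi_m\in\cP$ such that $y_m:=\langle f,Z\Psi_m\rangle$ lies in $\cF_m$ and has nonzero Thom-Milnor number.
In particular, $R/\cI$ is a finitely generated algebra.
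\end{lemma}

\begin{proof}
The degrees $N$ and $N+1$ of $P_1$ and $P_2$ are coprime.
For large $m$ we can thus choose a nonconstant monomial $\Psi_m$ in $P_1$ and $P_2$ such that $Z\Psi_m$ has degree $m+1$.
The coefficient $c\in\C$ of $\rho^{m+1}$ in $Z\Psi_m$ is nonzero, and the other coefficients are polynomials in $b_1,\ldots,b_{N+1}$.
For $m>N+1$, the only term of $y_m$ which involves $b_m$ is therefore $c\,(m+1)!\,f_m$.
\end{proof}

\begin{lemma}\label{lem:jets}
Fix $l\geq1$.
Every homogeneous element of $R[\rho]$ of sufficiently large degree is congruent modulo $R_{>l}[\rho]$ to an element of $\cP$ of the same degree.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth complete intersection of dimension $n$ in projective space, given by $m_e$ equations of degree $e$ for $e=2,\ldots,l+1$, where each $m_e$ lies in $\{0,N,\ldots,lN\}$.
If $\omega$ is the hyperplane class, then the $i$-th power sum of the Chern roots of $Y$ is $\sigma_i\omega^i$, where
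\[
\sigma_i=n+1+\sum_em_e(1-e^i)\ .
\]
Choose $1\leq d\leq N$ with $d\equiv n+1\pmod N$.
For large $n$, all the pairs $(Y,\cO(d))$ are admissible.
For a monomial $b^\alpha$ of degree $j\leq l$, the coefficient of $b^\alpha\rho^{n-j}$ in $[Y,\cO(d)]$ is
\[
\deg(Y)\cdot\frac{d^{n-j}}{\alpha!\,(n-j)!}\cdot\sigma^\alpha\ .
\]
A linear relation among these coefficients which holds for all our $Y$ is thus a polynomial of degree at most $l$ in $\sigma_1,\ldots,\sigma_l$ which vanishes on all of them.
The $l\times l$ matrix $(1-e^i)$ is invertible by Vandermonde's determinant.
So we may regard this polynomial as a polynomial of degree at most $l$ in the $m_e$.
Since each $m_e$ takes $l+1$ values, it is zero.
\end{proof}

\section{The Hilbert genus}\label{sec:hilbert}

\begin{definition}
Let $t$ and $u$ have degree one.
The \emph{Hilbert genus} is the graded homomorphism $\eta:R\to\C[t,u^2]$ with
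\begin{equation}\label{eq:eta}
\eta(f)=e^{-tx}\,\frac{\sinh(ux/2)}{u/2}\ .
\end{equation}
We denote its kernel by $\fp$.
A genus is \emph{of Hilbert type} if it vanishes on $\fp$, that is, if it arises by giving complex values to $t$ and $u$.
It is \emph{trivial} if both values are zero.
\end{definition}

The map $\eta$ is surjective, since $\eta(b_1)=t$ and $\eta(b_2)=-u^2/24$.
At $u=1$, the value $\eta(X)$ is $\int_X\td(X)e^{(t-1/2)c_1(X)}$.
In particular, $\varphi_k$ is the genus of Hilbert type with $(t,u)=(\frac12-\frac kN,1)$.

For $d\geq0$ we put
\[
\tau_d=(d+N)t+d\rho\qquad\text{and}\qquad
\theta_d=\prod_{i=1}^{d+N-1}\Big(\tau_d+\Big(i-\frac{d+N}2\Big)u\Big)\ \in\C[\tau_d,u^2]\ .
\]
The linear factors of $\theta_0$ correspond to the genera $\varphi_k$, and so
\begin{equation}\label{eq:J}
\cJ=\eta^{-1}\big(\theta_0\,\C[t,u^2]\big)\ .
\end{equation}

\subsection{Hilbert polynomials of Fano manifolds}

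\begin{lemma}\label{lem:hilbert}
The polynomial $\eta(P_d)$ is a nonzero constant multiple of $\theta_d$. Moreover:
\begin{enumerate}
\item $\theta_d\,\C[\tau_d,u^2]\subseteq\eta(\cP)$ for all $d\geq0$;
\item $\theta_d\theta_{d'}\,\C[t,u^2,\rho]\subseteq\eta(\cP\cdot\cP)$ for $d\neq d'$;
\item $\cJ=\cF+\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c\geq0$ and put $n=d+N-1+c$.
For $0\leq j\leq c/2$, let $Y_j$ be a smooth $n$-dimensional complete intersection of $c-2j$ quadrics and $j$ cubics.
Its anticanonical bundle is $\cO(d+N)$, so that $(Y_j,\cO(d))$ is admissible.
The class $\eta[Y_j,\cO(d)]$ is a homogeneous element of degree $n$ in $\C[\tau_d,u^2]$.
At $u=1$ it is the Hilbert polynomial of $Y_j$, evaluated at $\tau_d-(d+N)/2$.
That polynomial vanishes at $-1,\ldots,-(d+N-1)$, and so
\[
\eta[Y_j,\cO(d)]\in\theta_d\cdot\C[\tau_d,u^2]_c\ .
\]
The space on the right has dimension $\lfloor c/2\rfloor+1$.
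The Hilbert series of $Y_j$ is
\[
(1+q)^{c-2j}(1+q+q^2)^j\,/\,(1-q)^{n+1}\ .
\]
These series are linearly independent, because they vanish to different orders at $q=-1$.
As $c\leq n$, all their coefficients are given by the Hilbert polynomials, which are therefore independent as well.
This proves (1), and the case $c=0$ gives the assertion about $P_d$.

For $d\neq d'$, the linear forms $\tau_d$ and $\tau_{d'}$ span $\C t+\C\rho$, so that (2) follows from (1).
For $d=0$, the $Y_j$ are Fano $N$-manifolds and $[Y_j,\cO]=[Y_j]$.
Together with \eqref{eq:J}, this gives $\eta(\cF)=\eta(\cJ)$, which is (3).
\end{proof}

\subsection{Derivations at genera of Hilbert type}
Let $\varphi$ be a nontrivial genus of Hilbert type.
In this subsection, $t$ and $u$ denote the corresponding complex numbers, so that $\theta_d\in\C[\rho]$.
We put
\[
\kappa(\rho)=(\rho+t)^2-u^2/4\ .
\]
By \eqref{eq:eta} we have $\kappa(\partial_x)\varphi(f)=0$, which by \eqref{eq:pairing} means
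\begin{equation}\label{eq:kappa}
\langle\varphi(f),\kappa\,\C[\rho]\rangle=0\ .
\end{equation}
Let $\delta$ be a derivation at $\varphi$, and let $P,P'\in R[\rho]$ be such that $\kappa$ divides both $\varphi(P)$ and $\varphi(P')$.
Then $\kappa$ divides $\delta(PP')$, and the Leibniz rule together with \eqref{eq:kappa} yields
\begin{equation}\label{eq:leibniz}
\delta\langle f,PP'\rangle=\langle\delta(f),\varphi(PP')\rangle\ .
\end{equation}

\begin{lemma}\label{lem:gcd}
The ideal of $\C[\rho]$ generated by the $\theta_d$ with $d\geq1$ contains $\kappa$.
The ideal generated by the $\theta_d\theta_{d'}$ with $1\leq d<d'$ contains $\kappa^2$.
\end{lemma}

\begin{proof}
If $u=0$, then $t\neq0$ and the $\theta_d$ are pairwise coprime, so that both ideals contain $1$.
Let $u\neq0$.
Then each $\theta_d$ with $d\geq1$ has simple roots.
It therefore suffices to show that a number $\rho_0$ which is a root of $\theta_d$ for all large $d$ is a root of $\kappa$.
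The assumption says that for all large $d$ the number
\[
d\Big(\frac12-\frac{t+\rho_0}u\Big)+N\Big(\frac12-\frac tu\Big)
\]
is an integer between $0$ and $d+N$.
The coefficient of $d$ must then be $0$ or $1$, and hence $t+\rho_0=\pm u/2$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\delta$ be a derivation at $\varphi$.
\begin{enumerate}
\item If $\langle\delta(f),\kappa^2\,\C[\rho]\rangle=0$, then $\delta(\fp)=0$.
\item If $\delta(\cF)=0$, then $\delta(\fp)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumption in (1) is the fourth order differential equation $\kappa(\partial_x)^2\delta(f)=0$.
Since $\delta(f)=O(x^2)$, the derivations which satisfy it form a space of dimension at most two.
The derivations which factor through $\eta$ form a space of dimension two.
They satisfy the equation, as one sees by differentiating $\kappa(\partial_x)\eta(f)=0$ with respect to $t$ or $u^2$ and applying $\kappa(\partial_x)$ once more.
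This proves (1).

By Lemmas \ref{lem:hilbert}(1) and \ref{lem:gcd}, $\varphi(\cP)$ contains $\kappa\,\C[\rho]$.
Given $q\in\C[\rho]$, choose $P,P'\in\cP$ with $\varphi(P)=\kappa q$ and $\varphi(P')=\kappa$.
Then $\langle f,PP'\rangle$ lies in $\cF$.
If $\delta(\cF)=0$, then \eqref{eq:leibniz} gives $\langle\delta(f),\kappa^2q\rangle=0$, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:cusp}
If $\varphi=\varphi_k$, then $\kappa$ divides every element of $\varphi(\cP)$.
Consequently, $\langle f,\cP\cdot R[\rho]\rangle\subseteq\cJ$.
\end{lemma}

\begin{proof}
The roots of $\kappa$ are $k/N$ and $k/N-1$.
The values of $\varphi_k[Y,L]$ at these roots are $\chi(Y,-kH)$ and $\chi(Y,-kH-L)$.
Each of the two line bundles is the dual of an ample bundle, and is also the sum of $K_Y$ and an ample bundle.
By Kodaira vanishing it has no cohomology.
The last assertion now follows from \eqref{eq:kappa}.
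\end{proof}

\section{Genera which vanish on Fano manifolds}\label{sec:genera}

\begin{theorem}\label{thm:genera}
Let $\varphi$ be a genus on $\Omega^U_\ast\otimes\Q$ with values in an integral domain.
If $\varphi$ vanishes on all Fano $N$-manifolds, then it factors through the graded genus $X\mapsto\chi(X,K^{k/N})\,u^{\dim X}$ for some $0<k<N$.
\end{theorem}

We derive this from the following proposition, which will be needed in full generality in section \ref{sec:main}.

\begin{proposition}\label{prop:ideal}
Let $\phi:R\to\Lambda$ be a surjection onto a finite dimensional $\C$-algebra.
Suppose that the subspace $\phi(\cF)$ contains no nonzero ideal of $\Lambda$.
Then every genus which factors through $\phi$ is of Hilbert type.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:genera}]
By the case $\Lambda=\C$ of Proposition \ref{prop:ideal}, a genus $R\to\C$ which vanishes on $\cF$ vanishes on $\fp$.
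By Lemma \ref{lem:hilbert}(3) it then vanishes on $\cJ$.
Since $R/\cI$ is finitely generated by Lemma \ref{lem:generators}, the Nullstellensatz shows that
\begin{equation}\label{eq:nilpotent}
\text{the ideal $\cJ/\cI$ of $R/\cI$ is nilpotent.}
\end{equation}
The same then holds over $\Q$.
The kernel of $\varphi$ is a prime ideal.
It contains the intersection of the kernels of the $N-1$ graded genera in the theorem, and hence it contains one of them.
\end{proof}

\subsection{The poles of the projective bundle series}
An \emph{exponential polynomial} is a finite linear combination of functions $x^je^{\lambda x}$.

\begin{lemma}\label{lem:poles}
Let $\varphi$ be a genus.
Suppose that $\varphi(f)$ and the series $\varphi(G_r)$, for all positive multiples $r$ of $N$, are exponential polynomials.
Then $\varphi$ is of Hilbert type.
\end{lemma}

\begin{proof}
We omit $\varphi$ from the notation.
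The function $h=1/f$ is meromorphic on $\C$.
Let $\sum_{i=0}^{r-2}a_iz^{-i-1}$ be the principal part of $h(z)^{r-1}$ at zero, so that $a_{r-2}=1$.
By \eqref{eq:Gr}, the function
\begin{equation}\label{eq:entire}
h(x)^{r-1}+\sum_{i=0}^{r-2}\frac{a_i}{i!}\,h^{(i)}(-x)
\end{equation}
is entire whenever $N$ divides $r$.

Let $p$ be a pole of $h$, of order $e$.
By \eqref{eq:entire}, $-p$ is a pole too, and its order $e'$ satisfies $(r-1)e=e'+r-2$.
This holds for infinitely many $r$, and so $e=e'=1$.
Let $c$ be the residue of $h$ at $-p$.
The principal part of $h^{(i)}(-p-x)/i!$ at $x=0$ is $-c\,x^{-i-1}$.
Replacing $x$ by $p+x$ in \eqref{eq:entire}, we conclude that
\[
h(p+x)^{r-1}-c\,h(x)^{r-1}
\]
is holomorphic at $x=0$.
The quotient $g(x)=h(p+x)/h(x)$ is holomorphic and nonzero at the origin, and we have shown that $g^{r-1}=c+O(x^{r-1})$.
Hence $g'=O(x^{r-2})$.
As $r$ is arbitrarily large, $g$ is constant.

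Thus all zeros of $f$ are simple, and translation by any of them multiplies $f$ by a nonzero constant.
It follows that they form a discrete subgroup of $\C$.
Since $f$ is of exponential type, it has $O(T)$ zeros in the disc of radius $T$.
The subgroup is therefore either trivial or generated by $2\pi i/u$ for some $u\neq0$.
By Hadamard's factorization theorem and $f'(0)=1$, the function $f$ is of the form \eqref{eq:eta}, where $u=0$ in the first case.
\end{proof}

\subsection{Finite dimensional quotients}

\begin{proof}[Proof of Proposition \ref{prop:ideal}]
We may assume $\Lambda\neq0$.
Choose $l\geq1$ such that the images of $R_0,\ldots,R_l$ span $\Lambda$.
Let $\mu\in R_j$ with $j\leq l$.
For large $m$, Lemma \ref{lem:jets} provides an element of $\cP_{m+j}$ which is congruent to $\mu\rho^m$ modulo $R_{>l}[\rho]$.
By homogeneity, its other terms have degree less than $m$ in $\rho$.
Hence $B:=\phi(\cP)$ has finite codimension in $\Lambda[\rho]$, and it contains a monic polynomial $P$ of positive degree.

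Since $B$ is closed under products, multiplication by $P$ acts on the finite dimensional space $\Lambda[\rho]/B$.
Let $\pi\in\Lambda[\rho]$ be obtained by substituting $P$ into the characteristic polynomial of this action.
Then $\pi$ is monic and $\pi\Lambda[\rho]\subseteq B$.

Let $G$ be $f$ or one of the series $G_r$ with $N\mid r$.
The set $\langle\phi(G),\pi\Lambda[\rho]\rangle$ is an ideal of $\Lambda$.
It lies in $\phi(\cF)$ by Lemma \ref{lem:constructions}, and so it is zero.
By \eqref{eq:pairing}, this means $\pi(\partial_x)\phi(G)=0$.
If a genus $\varphi$ factors through $\phi$, then $\varphi(G)$ thus satisfies a nontrivial linear differential equation with constant coefficients.
It is therefore an exponential polynomial, and Lemma \ref{lem:poles} applies.
\end{proof}

\section{The span of Fano manifolds}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $N\geq2$ there is an integer $n_0(N)$ such that for all $n\geq n_0(N)$, the Fano $N$-manifolds of complex dimension $n$ span the common kernel of the numbers \eqref{eq:kodaira} in $\Omega^U_{2n}\otimes\Q$.
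\end{theorem}

The theorem says that $M:=\cJ/\cF$ is finite dimensional.
The ring $R$ need not act on $M$, but its subring $A:=\C\oplus\cF$ does.
We first deduce the theorem from the next proposition, whose proof occupies subsections \ref{subsec:firstorder} and \ref{subsec:finite}.

\begin{proposition}\label{prop:finite}
There is a finite set $\Gamma$ of homogeneous elements of $\cF$ such that $M$ is a finitely generated module over the subring $\C[\Gamma]$ of $A$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ring $A/\Ann(M)$ embeds into $\operatorname{End}_{\C[\Gamma]}(M)$, and so it is a finitely generated $\C$-algebra.
It suffices to show that no maximal ideal of $A$ other than $\cF$ contains $\Ann(M)$.
For then $A/\Ann(M)$ is finite dimensional, and so is $M$.

Suppose that $\fm\neq\cF$ is such a maximal ideal.
Then $A/\fm=\C$.
The space $M/\fm M$ is finite dimensional, and it is nonzero by Nakayama's lemma.
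Consider the quotient map $\phi:R\to\Lambda:=R/\fm R$.
Some element of $\cF$ is congruent to $1$ modulo $\fm$, and so $\phi(\cF)=\C\cdot1$.
In particular, $\cJ+\fm R=R$.
This implies $\cJ\cap\fm R=\fm\cJ$ and $\cJ/\fm\cJ=\Lambda$.
Therefore
\[
M/\fm M=\Lambda/\C\cdot1\ ,
\]
and hence $2\leq\dim\Lambda<\infty$.
It follows that $\phi(\cF)$ contains no nonzero ideal of $\Lambda$.
By Proposition \ref{prop:ideal}, every genus which factors through $\phi$ is of Hilbert type.
It is nontrivial, because it does not vanish on $\cF$.

The algebra $\Lambda$ has a quotient $\Lambda'$ isomorphic to $\C\times\C$ or to $\C[\varepsilon]/(\varepsilon^2)$.
We claim that the induced map $\phi':R\to\Lambda'$ vanishes on $\fp$.
In the first case, both components of $\phi'$ are genera of Hilbert type.
In the second case $\phi'=\varphi+\varepsilon\delta$, where $\varphi$ is a nontrivial genus of Hilbert type and $\delta$ is a derivation at $\varphi$ with $\delta(\cF)=0$.
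The claim then follows from Lemma \ref{lem:tangent}(2).
Now Lemma \ref{lem:hilbert}(3) gives
\[
\Lambda'=\phi'(\cJ)=\phi'(\cF+\fp)=\C\cdot1\ ,
\]
a contradiction.
\end{proof}

Recall that the index of a Fano manifold is the largest integer dividing its first Chern class.

\begin{corollary}
Fix $N$. In all sufficiently large dimensions, no nonzero linear combination of Chern numbers vanishes on all Fano manifolds of index at least $N$.
\end{corollary}

\begin{proof}
The polynomials $\theta_0$ which belong to $N$ and to $N+1$ have no common zero except $t=u=0$.
By \eqref{eq:J}, the sum of the two corresponding ideals $\cJ$ has finite codimension in $R$.
Now apply Theorem \ref{thm:main} to both.
\end{proof}

\subsection{The span modulo $\cJ^2$}\label{subsec:firstorder}

\begin{proposition}\label{prop:firstorder}
The space $\cJ/(\cF+\cJ^2)$ is finite dimensional.
\end{proposition}

\begin{proof}
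Let $\fb\subseteq R[\rho]$ be the ideal generated by the products $P_dP_{d'}$ with $1\leq d<d'$.
Then $\fa:=\langle f,\fb\rangle$ is a graded ideal of $R$, and it lies in $\cJ$ by Lemma \ref{lem:cusp}.
Let $\cJ^{(2)}$ be the span of the homogeneous elements of $\cJ$ which are killed by all derivations at $\varphi_1,\ldots,\varphi_{N-1}$.
Since $\cJ=\cF+\fp$, it suffices to prove the following inclusions in all large degrees:
\begin{equation}\label{eq:three}
\fa\subseteq\cF+\cJ^{(2)}\ ,\qquad\cJ^{(2)}\subseteq\cJ^2\ ,\qquad\fp\subseteq\fa+\cJ^2\ .
\end{equation}

By \eqref{eq:leibniz} and Lemma \ref{lem:cusp}, every derivation $\delta$ at $\varphi_k$ satisfies
\begin{equation}\label{eq:deltaP}
\delta\langle f,P\rangle=\langle\delta(f),\varphi_k(P)\rangle\qquad\text{for all }P\in\fb+\cP\cdot\cP\ .
\end{equation}
Let $P\in\fb$ be homogeneous.
By Lemma \ref{lem:hilbert}(2), there is an element $P'\in\cP\cdot\cP$ of the same degree with $\eta(P')=\eta(P)$.
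Since each $\varphi_k$ factors through $\eta$, equation \eqref{eq:deltaP} shows that $\langle f,P-P'\rangle\in\cJ^{(2)}$.
As $\langle f,P'\rangle\in\cF$, the first inclusion in \eqref{eq:three} follows.

For the other two we reduce to finitely many variables.
Lemma \ref{lem:generators} with $Z=P_1P_2$ provides an integer $K$ and elements $y_m\in\fa_m$ for $m>K$ such that
\[
R=R'[y_{K+1},y_{K+2},\ldots]\ ,\qquad R':=\C[b_1,\ldots,b_K]\ .
\]
Let $(y)$ be the ideal generated by the $y_m$, and put $\cJ'=\cJ\cap R'$.
Then $\cJ=\cJ'+(y)$ and $\fa=(\fa\cap R')+(y)$.
A derivation of $R$ at $\varphi_k$ is the same as a derivation of $R'$ at $\varphi_k$ together with arbitrary values on the $y_m$.

\begin{claim}\label{claim:local}
Let $\fc$ be a graded ideal of $R'$ with $(\cJ')^2\subseteq\fc\subseteq\cJ'$.
Let $a\in\cJ'$ be homogeneous of sufficiently large degree.
If, for all $k$, every derivation of $R'$ at $\varphi_k$ which kills $\fc$ also kills $a$, then $a\in\fc$.
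\end{claim}

\begin{proof}
By \eqref{eq:J}, $C=\operatorname{Spec}(R'/\cJ')$ is the reduced plane curve $\theta_0=0$.
The complement $C^\circ$ of the origin is smooth.
It is the union of the orbits of the points $\varphi_k$ under the $\C^\ast$-action given by the grading.
The finitely generated graded module $\cJ'/\fc$ has constant fibre dimension along each orbit, and so it is locally free on $C^\circ$.

Let $\mathfrak n\subseteq R'$ be the maximal ideal of $\varphi_k$.
Since $C$ is smooth at this point, the map $\cJ'/\mathfrak n\cJ'\to\mathfrak n/\mathfrak n^2$ is injective.
Every linear form on the fibre $\cJ'/(\fc+\mathfrak n\cJ')$ therefore comes from a derivation which kills $\fc$.
So $a$ vanishes in this fibre and, being homogeneous, in all fibres over $C^\circ$.
Its class thus lies in the submodule of $\cJ'/\fc$ which is supported at the origin.
That submodule is finite dimensional, hence zero in large degrees.
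\end{proof}

Let $a\in\cJ^{(2)}$ be homogeneous of large degree.
Write $a\equiv a_0+\sum\mu_my_m$ modulo $(y)^2$, with homogeneous $a_0\in\cJ'$ and $\mu_m\in R'$.
The derivations in the direction of $y_m$ show that $\varphi_k(\mu_m)=0$ for all $k$, so that $\mu_m\in\cJ'$.
Those in the directions of $R'$ all kill $a_0$, and Claim \ref{claim:local} with $\fc=(\cJ')^2$ gives $a_0\in(\cJ')^2$.
This proves the second inclusion in \eqref{eq:three}.

Finally, let $a\in\fp$ be homogeneous of large degree, and write $a\equiv a_0$ modulo $(y)$ with $a_0\in\cJ'$.
Put $\fc=(\fa\cap R')+(\cJ')^2$.
Let $\delta$ be a derivation of $R'$ at $\varphi_k$ which kills $\fc$, and extend it to $R$ by $\delta(y_m)=0$.
Then $\delta$ kills $(y)$, and hence $\fa$.
By \eqref{eq:deltaP} and Lemma \ref{lem:gcd} we get $\langle\delta(f),\kappa^2\,\C[\rho]\rangle=0$.
Lemma \ref{lem:tangent}(1) now shows that $\delta(a_0)=\delta(a)=0$.
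By Claim \ref{claim:local} we have $a_0\in\fc$, which proves the third inclusion.
\end{proof}

\subsection{Finite generation}\label{subsec:finite}
It remains to control the action on $M$ of the infinitely many generators $y_m$.
We will choose them with the help of the following lemma.

\begin{lemma}\label{lem:absorb}
Put $Z=P_1P_2$.
Let $e\in R$ be homogeneous and let $l\geq1$.
Then $eZ^s\in\cP+\fp_{>l}[\rho]$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hilbert}(2), there are elements $Z_1,Z_2,Z_3\in\cP$ with
\[
\eta(Z_1)=t\,\eta(Z)\ ,\qquad\eta(Z_2)=u^2\,\eta(Z)\ ,\qquad\eta(Z_3)=\rho\,\eta(Z)\ .
\]
Setting $t=u=0$ shows that $Z_1$ and $Z_2$ lie in $R_{>0}[\rho]$.
By Lemma \ref{lem:jets}, there are an exponent $a$ and an element $P\in\cP$ with $eZ^a-P\in R_{>2l}[\rho]$.
Write
\[
\eta(eZ^a-P)=\sum c_{ijk}\,t^iu^{2j}\rho^k\ .
\]
In each nonzero term we have $i+2j>2l$, and so $i+j>l$.
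For large $b$, the element
\[
P'=\sum c_{ijk}\,Z_1^iZ_2^jZ_3^kZ^{b-i-j-k}
\]
therefore lies in $\cP\cap R_{>l}[\rho]$.
The difference $Z^b(eZ^a-P)-P'$ lies in $R_{>l}[\rho]$ and is killed by $\eta$.
Hence it lies in $\fp_{>l}[\rho]$, and the lemma follows with $s=a+b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
The ideal $\cJ/\cI$ is nilpotent by \eqref{eq:nilpotent}, and it is finite dimensional modulo its square by Proposition \ref{prop:firstorder}.
Hence $\cJ/\cI$ is finite dimensional, and we fix $l\geq1$ with $\cJ_{>l}\subseteq\cI$.
The space $\cJ^2/\cI\cJ$ is a quotient of $\cJ/\cI\otimes_\C\cJ/\cI$, and $\cI\cJ=\cF\cJ$.
Using Proposition \ref{prop:firstorder} again, we see that
\[
M/\cF M=\cJ/(\cF+\cF\cJ)
\]
is finite dimensional.
By induction on the degree, $M$ is generated over $A$ by the classes of finitely many homogeneous elements $e_1,\ldots,e_q\in\cJ$.

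By Lemma \ref{lem:absorb}, there is an exponent $s$ with $e_iZ^s\in\cP+\cI[\rho]$ for all $i$.
We can thus choose a finite set $\Gamma$ of homogeneous elements of $\cF$ such that
\begin{equation}\label{eq:gamma}
e_iZ^s\in\cP+\Gamma R[\rho]\qquad\text{for }i=1,\ldots,q\ .
\end{equation}
Let $y_m=\langle f,Z^s\Psi_m\rangle\in\cF$, for large $m$, be the polynomial generators given by Lemma \ref{lem:generators}.
The quotient of $R$ by these generators is Noetherian.
After enlarging the finite set $\Gamma$, we may therefore assume that $\Gamma$ and the $y_m$ together generate the ideal $\cI$.
Then
\[
\cF M=\Gamma M+\sum_my_mM\ .
\]
Multiply \eqref{eq:gamma} by $\Psi_m$ and pair with $f$.
Lemmas \ref{lem:constructions} and \ref{lem:cusp} show that $e_iy_m\in\cF+\Gamma\cJ$.
Since the $e_i$ generate $M$ over $A$, it follows that $y_mM\subseteq\Gamma M$.
Hence $M/\Gamma M=M/\cF M$ is finite dimensional.
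By induction on the degree, $M$ is finitely generated over $\C[\Gamma]$.
\end{proof}

\section{Level two and small dimensions}\label{sec:small}

\begin{theorem}\label{thm:small}
For $N=2$, the conclusion of Theorem \ref{thm:main} holds in every dimension.
For $N\geq3$ it fails in each of the dimensions $3,\ldots,N$.
\end{theorem}

The first assertion is the analogue for Chern numbers of the theorem of \cite{HH}, and we use the same reduction to $\cJ/\cJ^2$.
In place of the intersections of quadrics used there, we take projective bundles, for which the relevant matrix is triangular.

\begin{proof}
Let $N=2$.
If $\cF$ surjects onto $\cJ/\cJ^2$, then $\cF=\cJ$ follows by induction on the degree, because $\cF$ is closed under products.
The genus $\varphi_1$ is the $\hat A$-genus, and $R/\cJ=\C[b_2]$.
Thus $R$ is a polynomial ring over $\C[b_2]$ on generators of $\cJ$ of degrees $1,3,4,5,\ldots$.
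The dimension $\nu$ of $(\cJ/\cJ^2)_n$ is therefore $(n+1)/2$ for odd $n$, and $n/2-1$ for even $n\geq2$.

For $i\geq1$ put
\[
\lambda_i(X)=\int_X\hat A(X)\sum_w\big(e^{iw}-1\big)\ ,
\]
where $w$ runs through the Chern roots of $X$.
This is a derivation at $\varphi_1$, and so it vanishes on $\cJ^2$.
It suffices to find Fano $2$-manifolds $X_1,\ldots,X_\nu$ of dimension $n$ with $\lambda_i(X_j)=0$ for $i<j$ and $\lambda_j(X_j)\neq0$.
If $X$ is Fano and $-K_X=2H$, then $\chi(X,-H)=0$.
A line bundle $w$ which occurs in the stable tangent bundle thus contributes $\chi(X,iw-H)$ to $\lambda_i(X)$.

Let $X_1\subseteq\PP^{n+1}$ be a smooth hypersurface of degree $n$.
Then
\[
\lambda_1(X_1)=(n+2)\chi(\cO)-\chi(\cO(n-1))=n+2-\binom{2n}{n+1}\ .
\]
This is nonzero unless $n=2$, in which case $\nu=0$.

For $2\leq j\leq\nu$ put $a=n-2j+1$.
Then $a=0$ or $a\geq2$.
If $a=0$, we take $X_j=\PP^{2j-1}$, for which $\lambda_i(X_j)=2j\cdot\chi(\cO(i-j))$ has the required properties.
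If $a\geq2$, we let $X_j$ be the $\PP^{2j-1}$-bundle which the proof of Lemma \ref{lem:constructions} associates with the admissible pair $(\PP^a,\cO(a-1))$.
With $\omega$ the hyperplane class of the base, we have $c_1(X_j)/2=j\xi+\omega$.
The stable tangent bundle is the sum of $a+1$ copies of $\omega$, of $2j-1$ copies of $\xi$, and of $\xi-(a-1)\omega$.
A line bundle whose degree on the fibres lies strictly between $-2j$ and $0$ has no cohomology.
Hence $\lambda_i(X_j)=0$ for $i<j$, and
\[
\lambda_j(X_j)=(2j-1)\,\chi(\PP^a,\cO(-1))+\chi\big(\PP^a,\cO(-j(a-1)-1)\big)\ .
\]
The first term is zero, and the second is not, because $j(a-1)\geq a$.
This proves the first assertion.

Now let $N\geq3$ and $n\leq N$.
By the theorem of S.~Kobayashi and T.~Ochiai \cite{KO}, there is no Fano $N$-manifold of dimension $n<N-1$, and the only ones of dimensions $N-1$ and $N$ are the projective space and the quadric respectively.
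By \eqref{eq:J}, this gives $\dim\cF_n=\dim(\cJ/\fp)_n$.
Therefore
\[
\dim(\cJ/\cF)_n=\dim\fp_n\ .
\]
The number on the right is the number of partitions of $n$ with a part larger than two, which is positive for $n\geq3$.
\end{proof}

\end{document}
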